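\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wX}{\widehat X}
\newcommand{\wS}{\widehat \Sigma}
\newcommand{\tK}{\widetilde K}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{Hulls with Prescribed Gleason Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that every compact polynomially convex subset $K$ of a bounded open set $\Omega\subset\C^n$, $n\geq 2$, lies in the polynomial hull of a set $X\subset\partial\Omega$ such that the only nontrivial Gleason parts of $P(X)$, and its only point derivations, bounded or not, are those of $P(K)$. This strengthens the theorem of Cole, Ghosh, and Izzo on hulls with no nontrivial Gleason parts, and it determines exactly which sets such hulls can contain. Versions for Cantor sets and, in one more dimension, for arbitrary hulls are also proved.
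\end{abstract}

\maketitle

\section{Introduction}

Gabriel Stolzenberg \cite{Stol} discovered that the polynomial hull $\wX$ of a compact set $X\subset\C^n$ can be larger than $X$ without containing an analytic disc. Brian Cole, Swarup Ghosh, and Alexander Izzo \cite{CGI} showed that weaker traces of analyticity can be missing too: there is a compact set $X\subset\C^3$ with $\wX\neq X$ such that $P(X)$ has no nontrivial Gleason parts and no nonzero bounded point derivations.

One may ask which sets can lie in such a hull, and more generally, how little analytic structure a hull containing a given set $K$ can have. Some structure is forced. Points in the same Gleason part for $P(K)$ are in the same part for $P(X)$, and a nonzero bounded point derivation on $P(K)$ induces one on $P(X)$. We will prove that no other parts or bounded point derivations are forced, whatever $K$ may be.

\begin{theorem}\label{main}
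Let $\Omega$ be a bounded open set in $\C^n$, $n\geq 2$, and let $K$ be a nonempty compact polynomially convex subset of $\Omega$. Then there exists a compact set $X\subset\partial\Omega$ such that $K\subset\wX\setminus X$ and the following hold.
\begin{itemize}
\item[(i)] Every function in $P(K)$ of norm less than $1$ is the restriction of a function in $P(X)$ of norm less than $1$.
\item[(ii)] The Gleason parts for $P(X)$ are the Gleason parts for $P(K)$ and the one-point subsets of $\wX\setminus K$.
\item[(iii)] At a point of $\wX\setminus K$ there is no nonzero point derivation on $P(X)$, bounded or unbounded. The point derivations on $P(X)$ at a point $x\in K$ are exactly the functionals $f\mapsto\psi(f|_K)$, where $\psi$ is a point derivation on $P(K)$ at $x$.
\item[(iv)] If $P(K)$ has dense exponentials, then so does $P(X)$.
\end{itemize}
\end{theorem}

The range $n\geq2$ is optimal, since in the plane $\wX\setminus X$ is open. When $K$ is a point, Theorem~\ref{main} contains the theorem of \cite{CGI}. When $K$ is a closed ball, it gives a hull whose only nontrivial Gleason part is the open ball, and every function in the ball algebra extends to a function in $P(X)$ of almost the same norm. The question raised above is answered as follows.

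\begin{corollary}\label{iff}
For $\Omega$ and $K$ as in Theorem~\ref{main}, the following are equivalent.
\begin{itemize}
\item[(a)] $P(K)$ has no nontrivial Gleason parts and no nonzero bounded point derivations.
\item[(b)] $K\subset\wX$ for some compact set $X\subset\C^n$ such that $P(X)$ has no nontrivial Gleason parts and no nonzero bounded point derivations.
\item[(c)] Condition {\rm(b)} holds with $X\subset\partial\Omega$.
\end{itemize}
\end{corollary}

In particular, hulls of this kind can be very large.

\begin{corollary}\label{large}
Let $\Omega$ be a nonempty bounded open set in $\C^n$, $n\geq2$, and let $\eps>0$. Then there exists a compact set $X\subset\partial\Omega$ such that $\Omega\setminus\wX$ has Lebesgue measure less than $\eps$, and $P(X)$ has dense exponentials, no nontrivial Gleason parts, and no nonzero point derivations.
\end{corollary}

The closest precedent for Theorem~\ref{main} is due to Julien Duval and Norman Levenberg \cite{DL}. For $K$ in the unit ball they found a subset $X$ of the sphere such that $K\subset\wX$ and $\wX\setminus K$ contains no analytic discs. Izzo generalized their theorem in \cite[Section~5]{Spaces}. In \cite{Doubly} he showed that one point of $\wX\setminus X$ can be made a one-point part when $n=2$, and he asked whether all points can. Izzo and Dimitris Papathanasiou \cite{IP} prescribed the topological type of a Gleason part in a hull without discs. Garth Dales and Joel Feinstein \cite{DF} constructed a nontrivial hull with dense invertibles and asked whether a uniform algebra with proper Shilov boundary can have dense exponentials. Izzo \cite{Dirichlet} gave a nontrivial algebra with dense exponentials, but its Shilov boundary is the whole maximal ideal space. Corollary~\ref{large} answers both of these questions affirmatively.

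Our construction uses the decreasing sequences of sets $\{\re p\geq0\}$ that appear in \cite{DL, Spaces, Doubly}. The new observation is that each step can be made to supply a logarithm with a prescribed branch on $K$. Conclusions (i)--(iii) are then deduced from the existence of approximate square roots.

What the construction requires of $\partial\Omega$ is that each point of $K$ lie in the hull of every hypersurface section of $\partial\Omega$ through that point. For $n\geq3$, Izzo \cite{Spaces} found Cantor sets with this property. Using them we obtain the next result.

\begin{theorem}\label{cantor}
Let $K$ be a nonempty compact polynomially convex set in $\C^n$, $n\geq3$. Then there exists a Cantor set $X\subset\C^n$ such that $K\subset\wX\setminus X$ and {\rm(i)--(iv)} hold.
\end{theorem}

For $K$ a point, a Cantor set with a nontrivial hull and no nontrivial parts was obtained in $\C^4$ in \cite[Theorem~7.2]{Spaces}, and the case of $\C^3$ is posed in \cite{Doubly}.

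One cannot replace $\partial\Omega$ by an arbitrary compact set whose hull contains $K$, as a circle in a complex line shows. With one additional coordinate, however, no hypothesis is needed. Let $\pi:\C^n\times\C\to\C^n$ be the projection.

\begin{theorem}\label{lift}
Let $\Sigma$ be a compact set in $\C^n$, $n\geq1$, let $K$ be a nonempty compact polynomially convex subset of $\wS$, and let $\eps>0$. Then there exist a compact set $X\subset\Sigma\times\{|w|\leq\eps\}$ and a function $\phi\in P(K)$ such that
\[
\pi(X)=\Sigma,\qquad \pi(\wX\setminus X)=\wS\setminus\Sigma,
\]
the graph $\tK$ of $\phi$ lies in $\wX$, and {\rm(i)--(iii)} hold with $\tK$ in place of $K$.
\end{theorem}

Since $\phi\in P(K)$, the set $\tK$ is polynomially convex and $\pi$ identifies $P(\tK)$ with $P(K)$. Taking $K$ to be a point, we see that every hull is the projection of a hull with no nontrivial Gleason parts and no nonzero point derivations. The corresponding statement for analytic discs is due to Izzo and Levenberg \cite{IL}. Their proof, like ours, descends from a construction of John Wermer \cite{Wermer}.

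Two questions are left open. We do not know whether Theorem~\ref{cantor} holds for $n=2$. Nor do we know whether, for $n\geq2$, the additional coordinate in Theorem~\ref{lift} can be avoided by allowing $X$ to lie in a small neighborhood of $\Sigma$.

Section~2 fixes notation and reduces (i)--(iii) to a statement about square roots. Theorems~\ref{main} and~\ref{cantor} and the corollaries are proved in Section~3, and Theorem~\ref{lift} in Section~4.

\section{Preliminaries}

For a compact set $X\subset\C^n$, the algebra $P(X)$ is the uniform closure of the polynomials on $X$. Its maximal ideal space is the polynomial hull
\[
\wX=\{z\in\C^n:|p(z)|\leq\|p\|_X\text{ for every polynomial }p\},
\]
and we regard the members of $P(X)$ as functions on $\wX$. If $X_1\supset X_2\supset\cdots$ are compact, then the hull of $\bigcap X_k$ is $\bigcap\wX_k$, because a polynomial of modulus less than $1$ on $\bigcap X_k$ has modulus less than $1$ on some $X_k$.

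Two points $x,y\in\wX$ lie in the same \emph{Gleason part} if the distance $\|x-y\|$ between their evaluation functionals in $P(X)^*$ is less than $2$. A part is \emph{nontrivial} if it has more than one point. A \emph{point derivation} at $x$ is a linear functional $\psi$, not assumed continuous, such that $\psi(fg)=\psi(f)g(x)+f(x)\psi(g)$. We write $M_x$ for the ideal of functions vanishing at $x$, and $M_x^2$ for the linear span of the products of two members of $M_x$. A point derivation at $x$ annihilates $M_x^2$ and the constants. See \cite{Browder} for background.

An algebra $A$ has \emph{dense exponentials} if $\{e^g:g\in A\}$ is dense in $A$. We write $\Log$ and $\sqrt{\ \ }$ for the principal branches. A polynomial is called \emph{rational} if its coefficients lie in $\mathbb Q+i\mathbb Q$.

Our first lemma is what gives control of unbounded derivations.

\begin{lemma}\label{factor}
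Let $X\subset\C^n$ be compact, let $x\in\wX$, and let $I\subset M_x$ be a closed ideal of $P(X)$. If $\{s^2:s\in I\}$ is dense in $I$, then $I\subset M_x^2$.
\end{lemma}

\begin{proof}
We may assume that $x=0$. Let $J=z_1I+\cdots+z_nI\subset I$. Each $s\in I$ is a limit of polynomials $q$ vanishing at $0$, so $s^2$ is a limit of elements $qs$ of $J$. Thus $J$ is dense in $I$, and hence so is $\{s^2:s\in J\}$.

Fix $f\in I$. We choose $s_1,s_2,\ldots\in J$ inductively. Once $s_j$ is chosen, write $s_j=\sum_i z_ic_{ij}$ with $c_{ij}\in I$, and set $\gamma_j=\max_i\|c_{ij}\|$. Given $s_1,\ldots,s_{k-1}$, set
\[
\eps_k=2^{-k}\Bigl(1+\sum_{j<k}\gamma_j\Bigr)^{-1},
\]
and choose $s_k\in J$ such that $r_k=f-s_1^2-\cdots-s_k^2$ has norm at most $\eps_k^2$. Then $f=\sum s_k^2$. For $k\geq2$ we have $\|s_k\|^2=\|r_{k-1}-r_k\|\leq2\eps_{k-1}^2$, and therefore
\begin{equation}\label{decay}
\|s_k\|\Bigl(1+\sum_{j\leq k-2}\gamma_j\Bigr)\leq 2^{2-k}.
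\end{equation}
This estimate does not involve $\gamma_{k-1}$, so we separate the even and odd terms. Put
\[
u=\sum_{k\text{ even}}s_k,\qquad v=\sum_{k\text{ odd}}s_k,\qquad
a_i=\sum_{\substack{j<k\\ k-j\text{ even}}}c_{ij}s_k .
\]
By \eqref{decay} all these series converge absolutely, and their sums lie in $I$. Expanding the squares gives
\[
f=u^2+v^2-2\sum_{i=1}^n z_ia_i\in M_x^2.\qedhere
\]
\end{proof}

If the squares are dense in $P(X)$, then Lemma~\ref{factor} applies with $I=M_x$ for every $x$, since $s_j^2\to f\in M_x$ implies $(s_j-s_j(x))^2\to f$. In particular, the algebra constructed in \cite[Section~3]{CGI} already has no nonzero point derivations, bounded or unbounded. This settles the question about metrizable spaces raised in the introduction of that paper.

The next lemma is the key to all our theorems. The proof of (i) adapts Koebe's square root argument for the Riemann mapping theorem (see \cite[Theorem~14.8]{Rudin}), and the use of roots in the proof of (ii) goes back to Cole \cite{Cole}.

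\begin{lemma}\label{key}
Let $X\subset\C^n$ be compact, let $K$ be a nonempty compact polynomially convex subset of $\wX$, and set
\[
A=P(X),\qquad A^+=\{f\in A:\re f>0\text{ on }K\}.
\]
Suppose that
\[
\text{every $f\in A^+$ is a limit in $A$ of functions $s^2$ with $s\in A^+$.}\tag{R}
\]
Then conclusions {\rm(i)--(iii)} of Theorem~\ref{main} hold.
\end{lemma}

\begin{proof}
\emph{Proof of} (i). Let $\cB$ be the closure in $P(K)$ of $\{g|_K:g\in A,\ \|g\|\leq1\}$. This set is closed, convex, and balanced. It has two further properties.
\begin{itemize}
\item[($\alpha$)] If $v\in\cB$ and $-1<a<1$, then $(v+a)/(1+av)\in\cB$.
\item[($\beta$)] If $v\in\cB$ and $\re v>0$ on $K$, then $\sqrt v\in\cB$.
\end{itemize}
Property ($\alpha$) holds because the M\"obius map in question preserves the closed unit ball of $A$ and is continuous on that of $P(K)$. For ($\beta$), take $g_j\in A^+$ with $\|g_j\|\leq1$ and $g_j|_K\to v$. By (R) there are $s_j\in A^+$ with $\|s_j^2-g_j\|\to0$. Then $\limsup\|s_j\|\leq1$. Since $\re s_j>0$ on $K$, we have $s_j=\sqrt{s_j^2}\to\sqrt v$ uniformly on $K$. Hence $\sqrt v\in\cB$.

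Let $f$ be a polynomial with $\|f\|_K<1$, and let $t$ be the largest number in $[0,1]$ such that $tf|_K\in\cB$. Clearly $t>0$. Assume that $t<1$. For $|\zeta|<1$ define
\[
m(\zeta)=\frac{t\zeta+t}{1+t^2\zeta},\qquad
\Phi(\zeta)=\frac{\sqrt{m(\zeta)}-\sqrt t}{1-\sqrt t\sqrt{m(\zeta)}}.
\]
The function $m$ maps the unit disc onto the open disc with diameter $[0,2t/(1+t^2)]$, which lies in the right half-plane and in the unit disc. Thus $\Phi$ is holomorphic, and
\[
\Phi'(0)=t(1-t^2)\cdot\frac1{2\sqrt t}\cdot\frac1{1-t}=\frac{\sqrt t\,(1+t)}2\in(t,1).
\]
Applying ($\alpha$), ($\beta$), and ($\alpha$) in turn to $te^{i\theta}f|_K$ shows that $\Phi(e^{i\theta}f|_K)\in\cB$ for every real $\theta$. Consequently
\[
\Phi'(0)f|_K=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta}\,\Phi(e^{i\theta}f|_K)\,d\theta\in\cB,
\]
contrary to the choice of $t$. So $t=1$, and it follows that $\cB$ is the closed unit ball of $P(K)$.

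Now let $f\in P(K)$ have norm $\rho<1$, and choose $\delta\in(0,1-\rho)$. By what was just proved, we can choose $g_0,g_1,\ldots\in A$ successively with $\|g_j\|\leq\rho\delta^j$ and $\|f-g_0-\cdots-g_j\|_K\leq\rho\delta^{j+1}$. Then $\sum g_j$ extends $f$ and has norm at most $\rho/(1-\delta)<1$.

\smallskip
\emph{Proof of} (ii). By (i), the distance between two points of $K$ is the same in $A^*$ as in $P(K)^*$. It remains to show that $\|x-y\|=2$ whenever $x\in\wX\setminus K$ and $y\in\wX\setminus\{x\}$.

There is a polynomial $q_0$ with $q_0(x)=1$ and $\|q_0\|_K<1$. Multiplying a high power of $q_0$ by an affine function gives a polynomial $q$ with $q(x)=1$, $q(y)=0$, and $\|q\|_K<1$. Then $f=1-q$ lies in $A^+$, with $f(x)=0$ and $f(y)=1$. Let $N\geq 2$ be a power of $2$. Repeated use of (R) yields $s\in A$ with $\|s^N-f\|<N^{-N}$, so that
\[
|s(x)|<1/N,\qquad |s(y)|>2^{-1/N},\qquad \|s\|\leq(\|f\|+1)^{1/N}.
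\]
Normalizing $s-s(x)$ and letting $N\to\infty$, we obtain functions $u_N\in A$ with $\|u_N\|\leq1$, $u_N(x)=0$, and $u_N(y)\to1$. For $0<r<1$, the functions $(u_N-r)/(1-ru_N)$ then show that $\|x-y\|\geq1+r$. Hence $\|x-y\|=2$.

\smallskip
\emph{Proof of} (iii). Fix $x\in\wX$, and let $I$ be the ideal of functions in $A$ that vanish on $K\cup\{x\}$. If $x\in K$, set $\chi=0$. If $x\notin K$, take $q_0$ as above, use (i) to find $g\in A$ with $g=q_0$ on $K$ and $\|g\|<1$, and set $\chi=(q_0-g)/(1-g(x))$. In the latter case $\chi=0$ on $K$ and $\chi(x)=1$.

Let $f\in I$. Applying (R) to the functions $f+1/j$, we find $s_j\in A$ with $s_j^2\to f$. The sequence $(s_j)$ is bounded and tends to $0$ uniformly on $K\cup\{x\}$. By (i) there are $g_j\in A$ with $g_j=s_j$ on $K$ and $\|g_j\|\to0$. The functions
\[
t_j=s_j-g_j-\bigl(s_j(x)-g_j(x)\bigr)\chi
\]
lie in $I$, and $\|t_j-s_j\|\to0$. Hence $t_j^2\to f$. Lemma~\ref{factor} now shows that every point derivation $\psi$ on $A$ at $x$ vanishes on $I$.

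If $x\notin K$ and $f\in M_x$, then $\chi f\in I$, so $\psi(f)=\psi(\chi f)=0$. Thus $\psi=0$. If $x\in K$, then $I$ is the kernel of the restriction homomorphism $A\to P(K)$, which is onto by (i). So $\psi$ is induced by a point derivation on $P(K)$ at $x$. Conversely, every point derivation on $P(K)$ induces one on $A$.
\end{proof}

\section{A Hull with Prescribed Gleason Parts\\ and Point Derivations}

We prove Theorems~\ref{main} and~\ref{cantor} together. Let $\Sigma\subset\C^n$ be compact, and let $K$ be a nonempty compact polynomially convex set such that
\begin{equation}\label{sections}
x\in\bigl(\Sigma\cap\{p=p(x)\}\bigr)^{\wedge}\quad\text{for every $x\in K$ and every polynomial $p$.}
\end{equation}
This is essentially the condition that $K$ lie in the $2$-polynomial hull of $\Sigma$, in the sense of \cite{Spaces}. Fix a closed ball $B$ containing $\Sigma$, and hence $K$. For a polynomial $p$, set
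\[
L(p)=\{z\in B:\re p(z)\geq0\}.
\]
This set is polynomially convex, since $e^{-p}$ is a uniform limit of polynomials on $B$. Call a pair $(f,h)$ of polynomials \emph{admissible} if $|fe^{-h}-1|<1/2$ on $K$.

\begin{lemma}\label{step}
Let $p$ be a polynomial with $\re p>0$ on $K$, and let $(f,h)$ be admissible. Then there exist a polynomial $\tilde p$ and a function $g\in P(L(\tilde p))$ such that $\re\tilde p>0$ on $K$, $L(\tilde p)\subset L(p)$, and
\[
e^g=f\ \text{ on }L(\tilde p),\qquad g=h+\Log(fe^{-h})\ \text{ on }K.
\]
\end{lemma}

\begin{proof}
Let $R=\{z\in B:\re p(z)\leq0\}$. The sets $p(K)$ and $p(R)$ lie in disjoint closed rectangles. By Runge's theorem there is a polynomial $u$ in $p$ that is as close as we wish to $0$ on $K$ and to a given large negative constant on $R$. We can therefore choose $u$ so that, with $G=fe^{u-h}$,
\[
|u|<1\ \text{ and }\ |G-1|<1/2\ \text{ on }K,\qquad |G|<1/4\ \text{ on }R.
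\]
Choose a polynomial $\tilde p$ with $|\tilde p-(G-3/8)|<1/8$ on $B$. Then $\re\tilde p>0$ on $K$, and $\re G>1/4$ on $L(\tilde p)$. In particular $L(\tilde p)$ is disjoint from $R$, so $L(\tilde p)\subset L(p)$.

On compact subsets of the open right half-plane, $\Log$ is a uniform limit of polynomials. Hence $g=\Log G-u+h$ belongs to $P(L(\tilde p))$, and $e^g=f$. On $K$, the function
\[
g-h-\Log(fe^{-h})=\Log G-u-\Log(fe^{-h})
\]
takes values in $2\pi i\Z$, and its imaginary part has modulus less than $\pi+1$. So it vanishes.
\end{proof}

List the admissible pairs of rational polynomials as $(f_1,h_1),(f_2,h_2),\ldots$. Start with $p_0=1$, and obtain $p_k$ by applying Lemma~\ref{step} to $p_{k-1}$ and $(f_k,h_k)$. Set
\[
L=\bigcap_{k}L(p_k),\qquad X_0=\Sigma\cap L.
\]
If $x\in K$, then $\re p_k(x)>0$, so $\Sigma\cap\{p_k=p_k(x)\}$ is contained in $\Sigma\cap L(p_k)$. By \eqref{sections}, $x$ lies in the hull of each of the decreasing sets $\Sigma\cap L(p_k)$. Thus $K\subset\wX_0$.

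\begin{lemma}\label{subsets}
Conclusions {\rm(i)--(iv)} of Theorem~\ref{main} hold for every compact set $X\subset X_0$ such that $K\subset\wX$.
\end{lemma}

\begin{proof}
Note that $\wX\subset L$, since $L$ is polynomially convex. We claim the following.
\begin{itemize}
\item[(E)] If $f\in P(X)$, $h\in P(K)$, and $f|_K=e^h$, then there are $g_j\in P(X)$ such that $e^{g_j}\to f$ in $P(X)$ and $g_j|_K\to h$ in $P(K)$.
\end{itemize}
Indeed, choose rational polynomials $a_j$ and $b_j$ with $a_j\to f$ uniformly on $\wX$ and $b_j\to h$ uniformly on $K$. Then $a_je^{-b_j}\to1$ uniformly on $K$, so $(a_j,b_j)$ is on our list for all large $j$. The construction provides $g_j\in P(X)$ with $e^{g_j}=a_j$ and $g_j|_K=b_j+\Log(a_je^{-b_j})$. This proves (E).

If $f\in P(X)$ has positive real part on $K$, apply (E) with $h=\Log(f|_K)$. The functions $s_j=e^{g_j/2}$ satisfy $s_j^2\to f$, and $s_j\to\sqrt f$ uniformly on $K$. In particular $\re s_j>0$ on $K$ for large $j$. Thus (R) holds, and Lemma~\ref{key} gives (i)--(iii).

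Finally, suppose that $P(K)$ has dense exponentials. Given $f\in P(X)$ and $\eps>0$, choose $h\in P(K)$ with $\|e^h-f\|_K<\eps$. By (i) there is $v\in P(X)$ with $\|v\|<\eps$ and $(f+v)|_K=e^h$. By (E), $f+v$ is a limit of exponentials. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x\in\Omega$, and let $p$ be a polynomial. Since $n\geq2$, the variety $V=\{p=p(x)\}$ has positive dimension at each of its points. By the maximum principle on $V\cap\Omega$, the point $x$ lies in the hull of $V\cap\partial\Omega$. So \eqref{sections} holds for $\Sigma=\partial\Omega$. Take $X=X_0$, which is disjoint from $K$, and apply Lemma~\ref{subsets}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cantor}]
We use two results of Izzo. By \cite[Theorem~6.1]{Spaces}, there are a Cantor set $\Sigma\subset\C^n$ and a nonempty open set $U$ such that every analytic subvariety of $\C^n$ of pure positive dimension that meets $U$ also meets $\Sigma$. By \cite[Lemma~4.2]{Spaces}, if $E$ is the largest perfect subset of a compact set $Y\subset\C^n$, then $\widehat E\setminus E\supset\widehat Y\setminus Y$.

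Since $\Sigma$ is closed and nowhere dense, we may take $U$ to be a ball disjoint from $\Sigma$. After translating and dilating $\Sigma$ and $U$, we may assume that $K\subset U$. Suppose that \eqref{sections} fails for some $x$ and $p$. Then there is a polynomial $q$ with $q(x)=1$ and $|q|<1$ on $\Sigma\cap\{p=p(x)\}$. An irreducible component through $x$ of $\{p=p(x),\ q=1\}$ has dimension at least $n-2\geq1$, meets $U$, and misses $\Sigma$. This is impossible, so \eqref{sections} holds.

Let $X$ be the largest perfect subset of $X_0$. Then $K\subset\wX_0\setminus X_0\subset\wX\setminus X$. As a nonempty perfect subset of $\Sigma$, the set $X$ is a Cantor set, and Lemma~\ref{subsets} applies to it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
If $K\subset\wX$, then restriction from $P(X)$ to $P(K)$ is a contraction with dense range. So the distance between two points of $K$ is at least as large in $P(K)^*$ as in $P(X)^*$, and a nonzero bounded point derivation on $P(K)$ induces a nonzero one on $P(X)$. Hence (b) implies (a).

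Assume (a), and take $X$ from Theorem~\ref{main}. By (ii) there are no nontrivial parts. By (iii), any nonzero bounded point derivation on $P(X)$ is induced by a point derivation on $P(K)$, and the latter is bounded by (i). Hence (c) holds. That (c) implies (b) is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{large}]
Identify $\C^n$ with $\R^{2n}$. Choose a compact set $E\subset\Omega$ and a compact nowhere dense set $T\subset\R$ such that $K=E\cap T^{2n}$ is nonempty and $\Omega\setminus K$ has measure less than $\eps$. The planar set $T+iT$ has empty interior and connected complement, so by Lavrentiev's theorem each $\bar z_j$ belongs to $P(K)$. Therefore $P(K)=C(K)$, and $K$ is polynomially convex.

The algebra $C(K)$ has no nontrivial parts and no nonzero point derivations. It also has dense exponentials: since $K$ is totally disconnected, the zero-free locally constant functions are dense. Now apply Theorem~\ref{main}.
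\end{proof}

\section{Lifting an Arbitrary Hull}

It remains to prove Theorem~\ref{lift}. We write points of $\C^n\times\C$ as $(z,w)$. Let $f_0,f_1,\ldots$ be a sequence in which every rational polynomial in $(z,w)$ occurs infinitely often.

We will choose polynomials $F_k(z,w)$, monic of degree $2^k$ in $w$, functions $\phi_k\in P(K)$, and positive numbers $\delta_k$ and $\eta_k$. Let $K_k$ denote the graph of $\phi_k$, and set
\begin{align*}
L_k&=\{(z,w)\in\wS\times\C:|F_k(z,w)|\leq\delta_k\},\\
D_k&=\{\phi\in P(K):\|\phi-\phi_k\|\leq\eta_k\}.
\end{align*}
The sets $L_k$ are compact and polynomially convex. The choices will satisfy the following conditions.
\begin{itemize}
\item[(a)] On $K_k$, the polynomial $F_k$ vanishes and $\partial F_k/\partial w$ has no zeros.
\item[(b)] $L_{k+1}\subset L_k$, $D_{k+1}\subset D_k$, and $\eta_{k+1}\leq\eta_k/2$.
\item[(c)] If $\re f_k>0$ on $K_k$, then there is a polynomial $s_k$ such that $|s_k^2-f_k|<2^{-k}$ on $L_{k+1}$, and $\re s_k>0$ on the graph of every member of $D_{k+1}$.
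\end{itemize}

Begin with $F_0=w$, $\phi_0=0$, $\delta_0=\eps$, and $\eta_0=1$. Suppose that the choices with index $k$ have been made and satisfy (a). Put $f=f_k$ if $\re f_k>0$ on $K_k$, and $f=1$ otherwise. Since $F_k$ is monic, we can write $f=QF_k+r$ with polynomials $Q$ and $r$, where $r$ has degree less than $2^k$ in $w$. Then $r=f$ on $K_k$, so $\re r>0$ there. For a small $c>0$, to be fixed below, set
\[
F_{k+1}=F_k^2-c^2r,\qquad s_k=F_k/c.
\]
The polynomial $F_{k+1}$ is monic of degree $2^{k+1}$ in $w$, and for $c\leq 1$ its coefficients are bounded on $\wS$ independently of $c$. Its zero set $V_c$ in $\wS\times\C$ therefore stays in a fixed compact set. On $V_c$ we have $|F_k|=c|r|^{1/2}$ and $s_k^2-f=-QF_k$. Hence for all small $c$,
\begin{equation}\label{tube}
|F_k|<\delta_k\quad\text{and}\quad|s_k^2-f|<2^{-k}\qquad\text{on }V_c.
\end{equation}

Next consider the map
\[
(c,\phi)\longmapsto F_k(\,\cdot\,,\phi)-c\sqrt{r(\,\cdot\,,\phi)},
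\]
which is holomorphic from a neighborhood of $(0,\phi_k)$ in $\C\times P(K)$ into $P(K)$. It vanishes at $(0,\phi_k)$, and its partial derivative with respect to $\phi$ there is multiplication by $(\partial F_k/\partial w)(\,\cdot\,,\phi_k)$. This function is invertible in $P(K)$, by (a) and the polynomial convexity of $K$. By the implicit function theorem, for small $c$ the map has a zero $(c,\phi^c)$ with $\phi^c\to\phi_k$ as $c\to0$. On the graph of $\phi^c$ we have $s_k=\sqrt r$, so $\re s_k>0$ and $F_{k+1}=0$ there. On the same graph,
\[
\frac1c\,\frac{\partial F_{k+1}}{\partial w}=2\sqrt r\,\frac{\partial F_k}{\partial w}-c\,\frac{\partial r}{\partial w},
\]
and this has no zeros when $c$ is small.

Fix $c$ so small that all of the above holds and $\|\phi^c-\phi_k\|<\eta_k/2$, and set $\phi_{k+1}=\phi^c$. By compactness we can choose $\delta_{k+1}$ so small that the inequalities in \eqref{tube} hold throughout $L_{k+1}$. Likewise we can choose $\eta_{k+1}\leq\eta_k/2$ so small that $\re s_k>0$ on the graph of every member of $D_{k+1}$. This gives (b) and (c), as well as (a) for the index $k+1$, and completes the induction.

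By (b), the functions $\phi_k$ converge to a function $\phi\in\bigcap D_k$. Let $\tK$ be its graph, and set
\[
L=\bigcap_k L_k,\qquad X=L\cap(\Sigma\times\C).
\]
Since $K_j\subset L_j\subset L_k$ for $j\geq k$, we have $\tK\subset L$. Also $X\subset\Sigma\times\{|w|\leq\eps\}$, because $L\subset L_0$.

We claim that $\wX=L$. It suffices to show that $L_k$ is contained in the hull of $X_k=L_k\cap(\Sigma\times\C)$ for every $k$. Let $(z_0,w_0)\in L_k$, and let $q$ be a polynomial with $|q|\leq1$ on $X_k$. Put $d=2^k$, and let $w_1(z),\ldots,w_d(z)$ be the roots of $F_k(z,w)=F_k(z_0,w_0)$, listed with multiplicity. For each $m\geq0$, the symmetric sum
\[
\sigma_m(z)=\sum_{j=1}^d q\bigl(z,w_j(z)\bigr)^m
\]
is a polynomial in $z$. It is bounded by $d$ on $\Sigma$, and hence at $z_0\in\wS$. Consequently the rational function
\[
\sum_{j=1}^d\frac1{1-q(z_0,w_j(z_0))\zeta}=\sum_{m=0}^\infty\sigma_m(z_0)\zeta^m
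\]
has no poles in $\{|\zeta|<1\}$. Since $w_0$ is one of the $w_j(z_0)$, this forces $|q(z_0,w_0)|\leq1$, and the claim follows.

Each $L_k$ has a nonempty compact fiber over every point of $\wS$, so the same is true of $L=\wX$. Thus $\pi(X)=\Sigma$ and $\pi(\wX\setminus X)=\wS\setminus\Sigma$.

Finally, let $f$ be a rational polynomial with $\re f>0$ on $\tK$. Then $\re f>0$ on $K_k$ for all large $k$, and $f=f_k$ for infinitely many $k$. By (c), $f$ is a uniform limit on $\wX$ of squares of polynomials with positive real part on $\tK$. Every function in $P(X)$ with positive real part on $\tK$ is a limit of such polynomials $f$. So condition (R) holds for $X$ and $\tK$, and Lemma~\ref{key} gives (i)--(iii). \hfill$\square$

\end{document}
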